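\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}[lm]{Proposition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{rem}[lm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}_b}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\bT}{{}^{b,\ep}T}
\newcommand{\cT}{{}^{c,\ep}T}

\begin{document}

\begin{center}
\textsc{\textbf{\LARGE A short proof of polyhomogeneity for conical degenerations of Calabi-Yau metrics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
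\end{center}

\noindent\textsc{Abstract.} We give a short proof of Benabida's theorem that Calabi-Yau metrics degenerating to a conifold have polyhomogeneous expansions. The new ingredient is a weighted $L^2$ inequality for exact $2$-forms, obtained from Stokes' theorem and the Bochner formula on the link of the cone. It bounds $\ddb u$ by $\Delta u$, with a loss of an arbitrarily small power of the degeneration parameter. As a result, Picard iteration for the complex Monge-Amp\`ere equation converges directly from the given approximate metric, and each step gains a fixed power of the parameter. One iteration thus produces both the solution and its expansion. The proof needs no formal solution of the nonlinear equation, no push-forward theorem and no uniform inverse of the Laplacian.

\tableofcontents

\section{Introduction}

\subsection{Overview}

A compact K\"ahler manifold with vanishing first Chern class carries exactly one Ricci-flat metric in each K\"ahler class \cite{Yau}. Many singular Calabi-Yau varieties carry Ricci-flat metrics that are asymptotic to cones at the singular points \cite{HS}. When such a conifold is resolved or smoothed, the nearby smooth Ricci-flat metrics can often be constructed by gluing in a small copy of an asymptotically conical Calabi-Yau manifold, as in the work of Chan \cite{Chan} and Arezzo-Spotti \cite{AS}. Benabida \cite{Ben} strengthened this picture to a complete asymptotic expansion on a manifold with corners. His results on resolutions and smoothings both come from one general theorem \cite[Section 5.2.2]{Ben}, and that theorem is the subject of this paper.

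The proof in \cite{Ben} adapts a method of Melrose-Zhu \cite{MZ} and has three stages. First, the Ricci potential is expanded by solving a Poisson equation order by order. This uses Melrose's push-forward theorem and Pacini's uniform invertibility theorem \cite{Pac}. Next, a second order-by-order construction solves the Monge-Amp\`ere equation formally, with a new K\"ahler form and new weights at each order. Finally, a fixed point argument based again on \cite{Pac} removes the error. The recent gluing construction of \cite{ALLR} also passes through a formal solution, and uses a pseudodifferential surgery calculus for the linear theory.

The second stage is needed because the uniform estimate for the Laplacian controls the potential $u$. Used to bound $\ddb u$, it loses more than two powers of the degeneration parameter $\ep$, whereas the initial error is only $O(\ep^\delta)$ for some small $\delta>0$. We estimate $\ddb u$ directly and lose almost nothing. The second stage then disappears, and the first reduces to a short linear statement.

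\subsection{Main results}\label{results}

Let $\X$ be a surgery space with fibers $X_\ep$ of real dimension $2n$, and with faces $B_I=\{\rho_1=0\}$ and $B_{II}=\{\rho_2=0\}$, where $\ep=\rho_1\rho_2$. The terminology is recalled in Sections \ref{prel} and \ref{conifolds}. As in the analysis of \cite{Ben}, we take $n\ge2$. Let $\omega$ and $J$ be polyhomogeneous sections of $\Lambda^2(\cT^*)$ and $\mathrm{End}(\cT)$, with nonnegative index sets, such that:
\begin{enumerate}
\item for $\ep>0$, $(X_\ep,J,\omega)$ is a K\"ahler manifold with $c_1=0$ in $H^2(X_\ep;\R)$;
\item $(\omega,J)$ restricts on $B_{II}$ to a polyhomogeneous conical Ricci-flat K\"ahler structure, modeled on a Calabi-Yau cone $(C_0,\omega_0,J_0)$;
\item $(\omega/\ep^2,J)$ restricts on $B_I$ to a polyhomogeneous asymptotically conical Ricci-flat K\"ahler structure, modeled on the same cone.
\end{enumerate}
Several singular points are allowed, with one cone for each. The Ricci potential $v$ is defined on each fiber by
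\[
\mathrm{Ric}(\omega)=\ddb v,\qquad \int_{X_\ep}e^v\omega^n=\int_{X_\ep}\omega^n .
\]

\begin{mainthm}[Benabida]\label{tmA}
There are $\tilde\ep_0>0$ and a polyhomogeneous function $u$ on $\X\cap\{\ep\le\tilde\ep_0\}$, with positive index sets, such that for $0<\ep\le\tilde\ep_0$
\begin{equation}\label{MA}
\omega+\ddb u>0,\qquad (\omega+\ddb u)^n=e^v\omega^n\qquad\text{on }X_\ep .
\end{equation}
Moreover, $\ddb u$ has positive index sets as a section of $\Lambda^2(\cT^*)$. Thus $\omega+\ddb u$ is a polyhomogeneous family of Ricci-flat K\"ahler forms with the same limits as $\omega$ at $B_I$ and $B_{II}$.
\end{mainthm}

We deduce it from two linear statements. Let $\Delta u=\mathrm{tr}_\omega\ddb u$, which is half the Laplace-Beltrami operator of the fibers. Let $dV=\omega^n/n!$, and let $\bar f$ be the fiberwise mean of $f$ with respect to $dV$. Write $\A^{a,b}$ for the polyhomogeneous functions whose exponents are at least $a$ at $B_I$ and at least $b$ at $B_{II}$.

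\begin{mainthm}\label{tmB}
For every polyhomogeneous $f$ there is a polyhomogeneous $u$ with $\Delta u=f-\bar f$. In particular, $\bar f$ is polyhomogeneous. If $f\in\A^{a-2,b}$ with $0<b-a\le1$, then one can take $u\in\A^{a,b}$.
\end{mainthm}

\begin{mainthm}\label{tmC}
For $0\le p<2n$ there is a constant $C$, independent of $\ep$, such that every smooth real function $u$ on $X_\ep$ satisfies
\[
\int_{X_\ep}\rho_1^{-p}\,|\ddb u|^2\,dV\le C\int_{X_\ep}\rho_1^{-p}\,|\Delta u|^2\,dV .
\]
\end{mainthm}

The strategy is as follows.
\begin{enumerate}
\item We write \eqref{MA} as $\Delta u=e^v-1-Q(\ddb u)$, with $Q$ at least quadratic, and iterate from $u=0$.
\item By Theorem \ref{tmB}, the function $v$ and all the iterates are polyhomogeneous.
\item We prove Theorem \ref{tmC} for all exact $2$-forms. Lie derivatives preserve exactness, so the estimate extends at once to all derivatives, including those in $\ep$.
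\item With $p$ close to $2n$, each step of the iteration gains a fixed power of $\ep$. The iterates therefore converge, and their limit is polyhomogeneous.
\end{enumerate}

The face-by-face step in the proof of Theorem \ref{tmB} is the linear part of the method of \cite{MZ,Ben}. Statements of this kind are also accessible through the surgery calculi of \cite{MM,ARS}. Theorem \ref{tmC} is a quantitative relative of the fact that subquadratic harmonic functions on Calabi-Yau cones and asymptotically conical Calabi-Yau manifolds are pluriharmonic. That fact is due to Conlon-Hein \cite{CH}, building on Cheeger-Tian \cite{CT}; see also \cite[Theorem 2.14]{HS}, the monotonicity argument of Chiu \cite{Chiu}, and \cite{Kle}. We use none of these results, but we share with them the idea of exploiting the eigenvalue bound for coclosed $1$-forms on the link. We have not found the inequality on a degenerating family, or its use to avoid the formal solution, in the literature.

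Besides standard elliptic theory and elementary properties of polyhomogeneous functions, we quote two textbook facts about elliptic b-operators on a manifold with boundary. They are stated in Section \ref{anacon}.

\begin{rem}
When $e^v-1$ vanishes only to low order, a nonlinear formal solution has to invert the Laplacian of $B_{II}$ at weights close to $2$. Harmonic functions on the cone with growth rate in $(0,2)$ can then appear, and their Hessians are unbounded. They occur in the mapping result quoted in \cite[Section 3.1]{Ben}, but are not tracked in the formal solution there. In our proof they need no separate treatment, since Theorem \ref{tmC} bounds $\ddb u$ whatever terms $u$ contains.
\end{rem}

\subsection{Examples}

Pairs $(\omega,J)$ as above are constructed in \cite[Section 5.3]{Ben} on crepant resolutions and on polarized smoothings, under the assumptions made there. Applied to these pairs, Theorem \ref{tmA} gives \cite[Theorems B and C]{Ben}, which cover for instance smoothings and K\"ahler small resolutions of nodal quintic threefolds. Those constructions, and the polyhomogeneity of the conical metric on which they rely, serve to verify the hypotheses of Theorem \ref{tmA}. We do not revisit them.

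\subsection{Organization of the paper}

Section \ref{prel} fixes notation. Section \ref{conifolds} contains one lemma on conifolds and one on Calabi-Yau cones. Theorem \ref{tmB} is proved in Section \ref{set}, Theorem \ref{tmC} in Section \ref{hess}, and Theorem \ref{tmA} in Section \ref{secfix}.

\section{Preliminaries on b-geometry}\label{prel}

General references for this section are \cite{Mel93,Mel96}.

\subsection{Surgery spaces}

\begin{defi}
A \textbf{surgery space} is a compact manifold with corners $\X$ with a b-fibration $\ep:\X\to[0,\ep_0]$ such that:
\begin{itemize}
\item the fibers $X_\ep$ over $\ep>0$ are closed connected manifolds;
\item $\{\ep=0\}=B_I\cup B_{II}$, where $B_{II}$ is a connected boundary hypersurface, $B_I$ is a disjoint union of boundary hypersurfaces, and the two meet along their common boundary $\Sigma$;
\item $\ep=\rho_1\rho_2$ for some defining functions $\rho_1$ of $B_I$ and $\rho_2$ of $B_{II}$.
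\end{itemize}
\end{defi}

All objects will be smooth up to $\{\ep=\ep_0\}$, and this face plays no role. A \textbf{b-vector field} is a smooth vector field tangent to $B_I$ and $B_{II}$. Those that are also tangent to the fibers are the sections of a bundle $\bT$. Near the corner, $\X$ is a product $\Sigma\times[0,r_0]_{\rho_1}\times[0,r_0]_{\rho_2}$, and $\bT$ is spanned by $\rho_1\partial_{\rho_1}-\rho_2\partial_{\rho_2}$ and $T\Sigma$. We put $\cT=\rho_1^{-1}\,\bT$. By a \textbf{tensor} we mean a section of a tensor bundle of $\cT$. Over $\ep>0$ this is a family of tensors on the fibers, and $d,\partial,\overline\partial$ always act along the fibers.

Fix sections $V_1,\dots,V_m$ spanning $\bT$, and a b-vector field $V_0=T$ with $T\ep=\ep$. Together they span all b-vector fields. Their flows send fibers to fibers, so the Lie derivatives $\Lie_{V_i}$ act on tensors and commute with $d$. In a local frame of $\cT$, the operator $\Lie_{V_i}$ is $V_i$ plus a smooth term of order zero. For a word $I=(i_1,\dots,i_k)$ we write $\Lie^I=\Lie_{V_{i_1}}\cdots\Lie_{V_{i_k}}$ and $|I|=k$.

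\subsection{Polyhomogeneous functions}

An \textbf{index set} is a set of pairs $(z,l)\in\R\times\N_0$ that has finitely many elements with $z\le N$ for each $N$, and is stable under adding $1$ to $z$ and under lowering $l$. It is \textbf{positive} if all its exponents $z$ are positive. It is \textbf{nonnegative} if $(0,0)$ is its only possible element with $z\le0$.

A function on a manifold with boundary is \textbf{polyhomogeneous} if it is smooth inside and has an expansion $\sum x^z(\log x)^lf_{z,l}$ over an index set. Here $x$ is a boundary defining function, the $f_{z,l}$ are smooth, and the expansion may be differentiated by b-vector fields. Its \textbf{order} is the least exponent that occurs. A function on $\X$ is polyhomogeneous if it has such expansions at $B_I$ and at $B_{II}$, the coefficients at each face being polyhomogeneous with the index set of the other face. Tensors are treated componentwise.

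In $\A^{a,b}$ we allow logarithms at the leading exponents. We write $\dot C^\infty$ for the functions all of whose b-derivatives are $O(\ep^N)$ for every $N$. For a function $w$ on one of the two faces, $\widetilde w$ denotes its extension to $\X$ by a fixed collar and cutoff. We use the following elementary properties.

\begin{itemize}
\item[(P1)] The spaces $\A^{a,b}$ are stable under b-vector fields, and $\A^{a,b}\A^{a',b'}\subset\A^{a+a',b+b'}$. Polyhomogeneous functions with nonnegative index sets are stable under composition with smooth functions.
\item[(P2)] A polyhomogeneous $f$ lies in $\A^{a,b}$ if and only if $f=O(\ep^{-\eta}\rho_1^a\rho_2^b)$ for every $\eta>0$.
\item[(P3)] Since $\rho_2=\ep/\rho_1$, the expansion at $B_{II}$ can be written in terms of $\ep$. For $f\in\A^{a,b}$ and $b'>b$,
\[
f-\sum_{b\le z<b'}\sum_l\ep^z(\log\ep)^l\,\widetilde{f_{z,l}}\in\A^{a,b'},
\]
where the sum is finite and $f_{z,l}$ is polyhomogeneous on $B_{II}$ of order at least $a-z$. The same holds with the two faces exchanged.
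\item[(P4)] (Borel summation.) If $f_j\in\A^{t_j,t_j}$ and $t_j$ increases to $\infty$, there is a polyhomogeneous $f$ with $f-\sum_{j<N}f_j\in\A^{t_N,t_N}$ for all $N$. One can take $f=\sum\chi_j(\ep)f_j$ for suitable cutoffs $\chi_j$.
\end{itemize}

\section{Conifolds}\label{conifolds}

\subsection{Analysis on conifolds}\label{anacon}

Let $B$ be a compact connected manifold of dimension $2n\ge4$, with boundary $\Sigma$ and boundary defining function $x$. Put $r=x$ in the \textbf{conical} case and $r=1/x$ in the \textbf{asymptotically conical} case. A polyhomogeneous metric $g$ of either type is one for which $r^{-2}g$ is a polyhomogeneous b-metric with nonnegative index set, equal to $dx^2/x^2+g_\Sigma$ at the boundary for a suitable $x$. Its model is the cone $dr^2+r^2g_\Sigma$.

The operator $L=r^2\Delta$ is an elliptic b-operator with polyhomogeneous coefficients. Its indicial roots are the homogeneities $\zeta$ of harmonic functions $r^\zeta\phi(y)$ on the cone. For these, $\zeta(\zeta+2n-2)$ is an eigenvalue of the nonnegative Laplacian of $\Sigma$. So the roots are real, and none lies in $(2-2n,0)$.

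Let $L^2_b$ and $H^2_b$ be the Lebesgue and Sobolev spaces of $r^{-2}g$. We quote two facts from \cite[Theorem 5.60, Proposition 5.61]{Mel93}. For polyhomogeneous coefficients, see \cite{Maz} and \cite[Theorem 2.3, Corollary 2.7]{CMR}, in the numbering of the arXiv version.
\begin{itemize}
\item[(F)] If $\zeta\in\R$ is not an indicial root, then $L:r^\zeta H_b^2\to r^\zeta L^2_b$ is Fredholm.
\item[(R)] If $w\in r^\zeta L_b^2$ for some $\zeta$ and $Lw$ is polyhomogeneous, then $w$ is polyhomogeneous, a priori with complex exponents.
\end{itemize}
The following consequence is well known; compare \cite{LM}.

\begin{lm}\label{model}
Let $0<\mu<2n-2$ and let $h$ be polyhomogeneous on $B$.
\begin{itemize}
\item[(a)] In the asymptotically conical case, if $h$ has order at least $\mu+2$, then $h=\Delta w$ with $w$ polyhomogeneous of order at least $\mu$.
\item[(b)] In the conical case, if $h$ has order at least $-\mu-2$, then $h=\Delta w+c$ with $c$ constant and $w$ polyhomogeneous of order at least $-\mu$.
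\end{itemize}
\end{lm}

\begin{proof}
In the situation of (R), compare coefficients in the expansion of $Lw$. A leading non-real exponent of $w$ would be an indicial root, so there is none. Likewise, if $w$ has smaller order than $Lw$, its leading power of $r$ is an indicial root.

Let $\zeta\in(2-2n,0)$. By the above, a harmonic function in $r^\zeta L_b^2$ is, up to logarithms, $O(r^{2-2n})$ in case (a) and $O(1)$ in case (b). Integration by parts shows that it is zero in case (a) and constant in case (b). Since $\Delta$ is symmetric, the cokernel at the weight $\zeta$ is dual to the kernel at the weight $2-2n-\zeta$, which lies in the same interval.

Now choose $\zeta\in(2-2n,0)$ near $-\mu$ with $r^2h\in r^\zeta L^2_b$. By (F) the equation has a solution $w\in r^\zeta H_b^2$, where in case (b) we take $c$ to be the mean of $h$. By (R), $w$ is polyhomogeneous. It has the stated order because no indicial root lies between $\zeta$ and $-\mu$.
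\end{proof}

\subsection{Calabi-Yau cones}

On a K\"ahler manifold of complex dimension $n\ge2$, define for real $2$-forms $\alpha$
\[
\Phi=\frac{\omega^{n-2}}{(n-2)!},\qquad P\alpha=*\alpha+\alpha\wedge\Phi .
\]
The algebraic operator $P$ kills primitive $(1,1)$-forms, and $P\omega=n\,\omega^{n-1}/(n-1)!$. Hence
\begin{equation}\label{P}
|\alpha|^2dV=\alpha\wedge P\alpha-\alpha\wedge\alpha\wedge\Phi,\qquad
P(\ddb u)=(\Delta u)\,\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}

Let $(C_0,g_0,\omega_0)$ be a Ricci-flat K\"ahler cone with link $\Sigma$, and let $\Phi_0,P_0$ be the corresponding objects. We orient the sphere $\Sigma_r$ of radius $r$ by the normal $\partial_r$, and write $\|\cdot\|$ for the $L^2$ norm over $\Sigma_r$. The point of the next lemma is the constant $2n$, which is attained by constant primitive $(1,1)$-forms on $\mathbb{C}^n$.

\begin{lm}\label{link}
Let $\alpha$ be a real $2$-form on $C_0$, defined near $\Sigma_r$, whose pull-back to $\Sigma_r$ is exact. Write this pull-back as $d\theta$ with $\theta$ coclosed. Then $\|\theta\|\le r\|\alpha\|$, and
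\[
-2n\int_{\Sigma_r}\theta\wedge\alpha\wedge\Phi_0\ \le\ r\|\alpha\|^2+Cr\|\alpha\|\,\|P_0\alpha\|,
\]
where $C$ depends only on $n$.
\end{lm}

\begin{proof}
By scaling we may take $r=1$. Along $\Sigma$, split off the normal components:
\[
\alpha=dr\wedge\beta+\gamma,\qquad \omega_0=dr\wedge\lambda+\varpi,\qquad \Phi_0=dr\wedge\psi+\phi .
\]
Then $\gamma=d\theta$. Also $d\lambda=2\varpi$, since $\omega_0$ is closed and homogeneous of degree $2$. We have $\phi=\varpi^{n-2}/(n-2)!$ and $\psi=\lambda\wedge\varpi^{n-3}/(n-3)!$, with $\psi=0$ if $n=2$. Therefore $d\psi=2(n-2)\phi$. With $*$ now the Hodge star of $\Sigma$, we find $P_0\alpha=e_1+dr\wedge e_2$, where
\[
e_1=*\beta+\gamma\wedge\phi,\qquad e_2=*\gamma+\beta\wedge\phi+\gamma\wedge\psi .
\]
Put $S=-\int_\Sigma\theta\wedge\gamma\wedge\phi$ and $E=\|\alpha\|\,\|P_0\alpha\|$. We must show that $2nS\le\|\alpha\|^2+CE$.

The link is Einstein with $\mathrm{Ric}=(2n-2)g_\Sigma$. As $\theta$ is coclosed, the Bochner formula and the inequality $|\nabla\theta|^2\ge\frac12|d\theta|^2$ give
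\[
\|\gamma\|^2=\|\nabla\theta\|^2+(2n-2)\|\theta\|^2\ge\tfrac12\|\gamma\|^2+(2n-2)\|\theta\|^2 .
\]
So $2\sqrt{n-1}\,\|\theta\|\le\|\gamma\|$, which proves the first claim. Since $S=\int\theta\wedge*\beta-\int\theta\wedge e_1$, we also get
\begin{equation}\label{S1}
4(n-1)S\le2\sqrt{n-1}\,\|\beta\|\|\gamma\|+CE\le(n-1)\|\beta\|^2+\|\gamma\|^2+CE .
\end{equation}

Next, we have the pointwise identity
\[
\gamma\wedge e_2-\beta\wedge e_1=(|\gamma|^2-|\beta|^2)\,dV_\Sigma+\gamma\wedge\gamma\wedge\psi .
\]
By Stokes' theorem, $\int\gamma\wedge\gamma\wedge\psi=\int\theta\wedge\gamma\wedge d\psi=-2(n-2)S$. Hence
\begin{equation}\label{S2}
2(n-2)S\le\|\gamma\|^2-\|\beta\|^2+CE .
\end{equation}
Add $\frac{n-2}2$ times \eqref{S2} to \eqref{S1}. Since $4(n-1)+(n-2)^2=n^2$, the result is
\[
n^2S\le\tfrac n2\big(\|\beta\|^2+\|\gamma\|^2\big)+CE=\tfrac n2\|\alpha\|^2+CE .\qedhere
\]
\end{proof}

\section{Conical degenerations of Calabi-Yau metrics}\label{set}

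\subsection{Setting of the general theorem}

We return to the hypotheses of Section \ref{results} and record what they say about the metric $g=\omega(\cdot,J\cdot)$. From now on, constants do not depend on $\ep$.

\medskip
\noindent\textbf{Bounded geometry.} The metric $g_b=\rho_1^{-2}g$ is positive definite on $\bT$ up to the boundary, and all its b-derivatives are bounded. Using the fiber coordinate $\log\rho_1$ near the corner, we see that the manifolds $(X_\ep,g_b)$ have uniformly bounded geometry and volume $O(1+|\log\ep|)$. The operator $\rho_1^2\Delta$ is uniformly elliptic on them. So the Sobolev embedding and the local elliptic estimates hold with uniform constants. Note also that $\ep/C\le\rho_1\le C$.

\medskip
\noindent\textbf{The neck.} Multiplying $\rho_1$ and dividing $\rho_2$ by a smooth positive function, we arrange that $\rho_1$ is the radial function of the cone near $\partial B_{II}$. For small $r_0$, the product structure at the corner and the coordinate $r=\rho_1$ identify $X_\ep\cap\{\rho_1,\rho_2\le r_0\}$ with the region $\{\ep/r_0\le r\le r_0\}$ of $C_0$. We call this region the neck. The tensors $g-g_0$ and $\omega-\omega_0$ are continuous and vanish at the corner. So on the neck
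\begin{equation}\label{neck}
|g-g_0|_{g_0}+|\omega-\omega_0|_{g_0}\le\sigma,\qquad\text{where }\sigma=\sigma(r_0)\to0\text{ as }r_0\to0 .
\end{equation}

\medskip
\noindent\textbf{The model operators.} Fix $\delta\in(0,\frac12]$ such that $g_b$ has no exponent in $(0,\delta)$ at either face. The same is then true of the coefficients of $\rho_1^2\Delta$. The operator $\Delta$ restricts to the Laplacian $\Delta_{II}$ of $B_{II}$, and $\ep^2\Delta=\rho_2^2\rho_1^2\Delta$ restricts to the Laplacian $\Delta_I$ of $B_I$. Hence, if $w$ is polyhomogeneous of order at least $t$ on $B_{II}$, respectively on $B_I$, then
\begin{equation}\label{restr}
\Delta\widetilde w-\widetilde{\Delta_{II}w}\in\A^{t-2,\delta},\qquad\text{respectively}\qquad
\ep^2\Delta\widetilde w-\widetilde{\Delta_Iw}\in\A^{\delta,t+2}.
\end{equation}

\subsection{The Poisson equation}

For rapidly vanishing data, any polynomial bound on the inverse of the Laplacian is enough.

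\begin{lm}\label{flat}
If $h\in\dot C^\infty$, there is $w\in\dot C^\infty$ with $\Delta w=h-\bar h$.
\end{lm}

\begin{proof}
The volume of $(X_\ep,g)$ is bounded below, and $\ep\partial_\ep\int_{X_\ep}h\,dV=\int_{X_\ep}\Lie_T(h\,dV)$. Differentiating repeatedly gives $\bar h\in\dot C^\infty$, so we may assume $\bar h=0$. Fix an integral curve of $T$ that meets every fiber $X_\ep$, $\ep>0$. Let $w$ be the solution of $\Delta w=h$ that vanishes on this curve. It is smooth for $\ep>0$, and every $T^jw$ vanishes on the curve.

Since $|\Lie_Tg|_g\le C$, the flow of $T$ identifies $X_\ep$ with $X_{\ep_0}$ with bi-Lipschitz constant at most a power of $1/\ep$. The first nonzero eigenvalue of $X_\ep$ is therefore bounded below by a power of $\ep$. Let $H^s$ denote the Sobolev norms of $(X_\ep,g_b)$. Elliptic estimates then give a constant $K$ such that, for $s\ge n$,
\[
\|\varphi\|_{H^{s+2}}\le C_s\ep^{-K}\|\rho_1^2\Delta\varphi\|_{H^s}
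\]
whenever $\bar\varphi=0$. After increasing $K$, the same holds whenever $\varphi$ vanishes at some point, because then $|\bar\varphi|\le\sup|\varphi-\bar\varphi|$.

Apply this to $\varphi=T^jw$. We have
\[
\rho_1^2\Delta T^jw=T^j(\rho_1^2h)+\sum_{i<j}D_{ij}T^iw,
\]
where the $D_{ij}$ are fiberwise b-operators whose coefficients have bounded b-derivatives. By induction on $j$, $\|T^jw\|_{H^s}=O(\ep^N)$ for all $s$ and $N$. Thus $w\in\dot C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmB}]
Every polyhomogeneous function lies in some $\A^{a-2,b}$ with $b-a=1$, so it suffices to prove the last assertion. Let $f\in\A^{a-2,b}$ with $0<b-a\le1$. We claim that
\begin{equation}\label{step}
f-\Delta u'-c\in\A^{a-2+\delta,\,b+\delta}
\end{equation}
for some $u'\in\A^{a,b}$ and some $c\in\A^{b,b}$ depending only on $\ep$.

Expand $f$ at $B_{II}$ as in (P3), keeping the terms $\ep^z(\log\ep)^l\widetilde{f_{z,l}}$ with $b\le z<b+\delta$. The coefficient $f_{z,l}$ has order at least $-\mu-2$, where $\mu=z-a\in(0,2)$. Since $2\le 2n-2$, Lemma \ref{model}(b) gives $f_{z,l}=\Delta_{II}w_{z,l}+c_{z,l}$ with $w_{z,l}$ of order at least $a-z$. Put
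\[
u_{II}=\sum\ep^z(\log\ep)^l\,\widetilde{w_{z,l}}\in\A^{a,b},\qquad c=\sum\ep^z(\log\ep)^l\,c_{z,l}.
\]
As $\Delta$ commutes with functions of $\ep$, \eqref{restr} shows that $f'=f-\Delta u_{II}-c$ lies in $\A^{a-2,b+\delta}$.

Now expand $f'$ at $B_I$, keeping the terms $\ep^{z-2}(\log\ep)^l\widetilde{f'_{z,l}}$ with $a\le z<a+\delta$. The coefficient $f'_{z,l}$ has order at least $\mu+2$, where now $\mu=b+\delta-z\in(0,2)$. Lemma \ref{model}(a), applied on each component of $B_I$, gives $f'_{z,l}=\Delta_Iw'_{z,l}$ with $w'_{z,l}$ of order at least $\mu$. Put
\[
u_I=\sum\ep^z(\log\ep)^l\,\widetilde{w'_{z,l}}\in\A^{a,b+\delta}.
\]
By \eqref{restr}, $f'-\Delta u_I\in\A^{a-2+\delta,b+\delta}$. This proves \eqref{step} with $u'=u_I+u_{II}$.

The difference $b-a$ is unchanged in \eqref{step}, so the step can be repeated indefinitely. By (P4) we obtain $u''\in\A^{a,b}$ and a function $c''(\ep)$ with $h=f-\Delta u''-c''\in\dot C^\infty$. Take $w$ from Lemma \ref{flat} and put $u=u''+w$. Then $f-\Delta u$ is constant on each fiber, and integration shows that this constant is $\bar f$.
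\end{proof}

\subsection{Polyhomogeneity of the Ricci potential}

\begin{pr}\label{ricpot}
The function $F=e^v-1$ lies in $\A^{\delta/2,\delta/2}$, and $\bar F=0$.
\end{pr}

\begin{proof}
Let $s=\mathrm{tr}_\omega\mathrm{Ric}(\omega)=\Delta v$, which is half the scalar curvature. The function $\rho_1^2s$ is a polynomial with smooth coefficients in $g_b^{-1}$, $g_b$ and fiberwise b-derivatives of $g_b$. So it has nonnegative index sets with no exponent in $(0,\delta)$. It vanishes on both faces, because both model metrics are Ricci-flat. Thus $s\in\A^{\delta-2,\delta}\subset\A^{\delta/2-2,\delta}$.

Since $\bar s=0$, Theorem \ref{tmB} gives $v_0\in\A^{\delta/2,\delta}$ with $\Delta v_0=s$. Then $v-v_0$ is constant on fibers, and the normalization of $v$ gives $e^v=e^{v_0}/\,\overline{e^{v_0}}$ and $\bar F=0$. The numerator lies in $1+\A^{\delta/2,\delta/2}$ by (P1). The denominator is polyhomogeneous by Theorem \ref{tmB}, so it lies in the same set by (P2). The claim follows from (P1).
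\end{proof}

\section{Estimate for the complex Hessian}\label{hess}

By \eqref{P}, Theorem \ref{tmC} is the case $\alpha=\ddb u$ of the following inequality.

\begin{pr}\label{hardy}
For $0\le p<2n$ there is a constant $C_p$ such that every exact real $2$-form $\alpha$ on $X_\ep$ satisfies
\[
\int_{X_\ep}\rho_1^{-p}|\alpha|^2dV\le C_p\int_{X_\ep}\rho_1^{-p}|P\alpha|^2dV .
\]
\end{pr}

\begin{proof}
Let $r_0$ be small, to be fixed below. The Lipschitz weight
\[
W=\big(\min\{\max\{\rho_1,\ep/r_0\},\,r_0\}\big)^{-p}
\]
equals $r^{-p}$ on the neck and is locally constant off the neck. It is comparable to $\rho_1^{-p}$, with constants depending only on $r_0$ and $p$. Put $Y^2=\int W|\alpha|^2dV$ and $Z^2=\int W|P\alpha|^2dV$. It suffices to bound $Y$ by a multiple of $Z$.

Write $\alpha=d\theta$. Since $\Phi$ is closed, \eqref{P} and Stokes' theorem give
\begin{equation}\label{stokes}
Y^2\le YZ+\int_{X_\ep}dW\wedge\theta\wedge\alpha\wedge\Phi
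=YZ+\int_{\ep/r_0}^{r_0}p\,r^{-p-1}\Big(-\int_{\Sigma_r}\theta\wedge\alpha\wedge\Phi\Big)dr .
\end{equation}
The last term is absent if $\ep\ge r_0^2$, when $W$ is constant.

The form $\alpha\wedge\Phi$ is exact, so the inner integral does not change if we add a closed form on $\Sigma_r$ to $\theta$. We may therefore replace $\theta$, on each $\Sigma_r$, by the coclosed primitive of Lemma \ref{link}, for which $\|\theta\|\le r\|\alpha\|$. By \eqref{neck}, both $\Phi-\Phi_0$ and $P-P_0$ are $O(\sigma)$. Lemma \ref{link} then gives
\[
-\int_{\Sigma_r}\theta\wedge\alpha\wedge\Phi\le\frac r{2n}\Big((1+C\sigma)\|\alpha\|^2+C\|\alpha\|\,\|P\alpha\|\Big),
\]
where the norms are those of $g_0$ on $\Sigma_r$, and $C$ depends only on $n$. Insert this in \eqref{stokes}, apply the Cauchy-Schwarz inequality, and use \eqref{neck} again to pass from $g_0$ to $g$. We obtain
\[
Y^2\le\frac p{2n}(1+C\sigma)\,Y^2+CYZ,
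\]
with a new $C$ depending only on $n$. Since $p<2n$, we can fix $r_0$ so small that $\frac p{2n}(1+C\sigma)<1$. The first term on the right is then absorbed.
\end{proof}

For a tensor $\alpha$ that is smooth on $\{\ep>0\}$, define the function of $\ep$
\[
\|\alpha\|_k=\sum_{|I|\le k}\Big(\int_{X_\ep}|\Lie^I\alpha|_g^2\,\rho_1^{-2n}dV\Big)^{1/2}.
\]
It includes derivatives in the direction of $\ep$, and $\rho_1^{-2n}dV$ is the volume form of $g_b$. The fiberwise Sobolev embedding gives
\begin{equation}\label{sob}
\sup_{X_\ep}|\Lie^I\alpha|_g\le C_I\|\alpha\|_{|I|+n+1}.
\end{equation}
In each term of the Leibniz rule, one factor carries at most half of the derivatives. So \eqref{sob} implies
\begin{equation}\label{alg}
\|\alpha\otimes\alpha'\|_k\le C_k\|\alpha\|_k\|\alpha'\|_k\qquad\text{for }k\ge2n+2 .
\end{equation}

\begin{pr}\label{CZ}
For every $k$ and every $\eta>0$ there is a constant $C_{k,\eta}$ such that, for all real $u$ smooth on $\{\ep>0\}$,
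\[
\|\ddb u\|_k\le C_{k,\eta}\,\ep^{-\eta}\|\Delta u\|_k .
\]
\end{pr}

\begin{proof}
Let $\alpha=\ddb u$ and let $\tau>0$ be small. Every $\Lie^I\alpha$ is exact on the fibers. Proposition \ref{hardy} with $p=2n-2\tau$, together with $\ep/C\le\rho_1\le C$, gives
\[
\|\Lie^I\alpha\|_0\le C\ep^{-\tau}\|P\Lie^I\alpha\|_0 .
\]
All Lie derivatives of $P$ are bounded, so the Leibniz rule yields
\[
\|\alpha\|_k\le C\ep^{-\tau}\big(\|P\alpha\|_k+\|\alpha\|_{k-1}\big),
\]
where the last term is absent for $k=0$. By induction, $\|\alpha\|_k\le C\ep^{-(k+1)\tau}\|P\alpha\|_k$. Finally, $\|P\alpha\|_k\le C\|\Delta u\|_k$ by \eqref{P}. Choose $\tau\le\eta/(k+1)$.
\end{proof}

\section{Banach fixed point argument}\label{secfix}

\begin{proof}[Proof of Theorem \ref{tmA}]
With $F=e^v-1$, the equation in \eqref{MA} reads
\[
\Delta u=F-Q(\ddb u),\qquad Q(\alpha)=\sum_{i=2}^n\binom ni\frac{\alpha^i\wedge\omega^{n-i}}{\omega^n}.
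\]
If $u$ is polyhomogeneous, then so is $\ddb u=-\frac12d(du\circ J)$. In that case $F-Q(\ddb u)$ is polyhomogeneous with mean zero, by Proposition \ref{ricpot} and Stokes' theorem. Theorem \ref{tmB} therefore provides polyhomogeneous functions $u_j$ with
\[
u_0=0,\qquad\Delta u_{j+1}=F-Q(\ddb u_j).
\]
Put $f_j=\Delta u_j$, $\alpha_j=\ddb u_j$ and $\kappa=\delta/10$.

\medskip
\noindent\textbf{Step 1: Contraction.} Fix $k\ge2n+2$. We claim that there is $\ep_k>0$ such that
\begin{equation}\label{gain}
\|f_{j+1}-f_j\|_k\le\ep^{(j+4)\kappa}\qquad\text{for all }j\ge0\text{ and }\ep\le\ep_k .
\end{equation}
By \eqref{alg}, there is a constant $C_k$ with
\[
\|Q(\alpha)-Q(\alpha')\|_k\le C_k\big(\|\alpha\|_k+\|\alpha'\|_k\big)\|\alpha-\alpha'\|_k\qquad\text{when }\|\alpha\|_k,\|\alpha'\|_k\le1 .
\]
Recall that $F\in\A^{5\kappa,5\kappa}$, and apply Proposition \ref{CZ} with $\eta=\kappa/2$. We can then choose $\ep_k$ so that, for $\ep\le\ep_k$ and all $u$,
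\[
\|F\|_k\le\ep^{4\kappa},\qquad\|\ddb u\|_k\le\ep^{-\kappa}\|\Delta u\|_k,\qquad\ep^\kappa\le\tfrac12,\qquad4C_k\ep^\kappa\le1 .
\]
The case $j=0$ of \eqref{gain} holds because $f_1-f_0=F$. Suppose \eqref{gain} holds for all indices less than $j$. Then $\|f_i\|_k\le2\ep^{4\kappa}$ and $\|\alpha_i\|_k\le2\ep^{3\kappa}\le1$ for $i\le j$. Hence
\[
\|f_{j+1}-f_j\|_k=\|Q(\alpha_j)-Q(\alpha_{j-1})\|_k\le4C_k\ep^{3\kappa}\,\ep^{-\kappa}\|f_j-f_{j-1}\|_k\le\ep^{(j+4)\kappa},
\]
which proves \eqref{gain}.

\medskip
\noindent\textbf{Step 2: The limit solves the equation.} Take $k=2n+2$ and $\ep\le\ep_k$. By \eqref{gain} and \eqref{sob}, $f_j$ converges in $C^{n+1}(X_\ep)$ to a function $f$ with $\bar f=0$. By Schauder estimates on the fixed manifold $X_\ep$, $u_j-\bar u_j$ converges in $C^3$ to a function $u_\infty$. It satisfies $\Delta u_\infty=f$ and $(\omega+\ddb u_\infty)^n=e^v\omega^n$. Moreover,
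\begin{equation}\label{small}
|\ddb u_\infty|_g\le C\ep^{3\kappa}.
\end{equation}
So there is $\tilde\ep_0\in(0,\ep_{2n+2}]$ such that $\omega+\ddb u_\infty>0$ for $\ep\le\tilde\ep_0$.

By elliptic regularity, $u_\infty$ is smooth on each such fiber. It is the only solution of \eqref{MA} with mean zero, by Calabi's uniqueness argument. The linearized equation at $u_\infty$ is a Laplace equation, which is uniquely solvable modulo constants. The implicit function theorem therefore shows that $u_\infty$, and hence $f$, is smooth on $\{0<\ep\le\tilde\ep_0\}$.

\medskip
\noindent\textbf{Step 3: The limit is polyhomogeneous.} We now work on the surgery space $\X\cap\{\ep\le\tilde\ep_0\}$. By \eqref{gain}, \eqref{sob} and (P2), the polyhomogeneous function $f_{j+1}-f_j$ lies in $\A^{(j+4)\kappa,(j+4)\kappa}$. By (P4) there is $f^\sharp\in\A^{4\kappa,4\kappa}$ with $f^\sharp-f_j\in\A^{(j+4)\kappa,(j+4)\kappa}$ for all $j$.

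On the other hand, \eqref{gain} holds for every large $k$. Summing it and using \eqref{sob}, we see that each b-derivative of $f-f_j$ is $O(\ep^{(j+4)\kappa})$ as $\ep\to0$. Since $j$ is arbitrary, $f-f^\sharp\in\dot C^\infty$. Therefore
\[
f\in\A^{4\kappa,4\kappa}\subset\A^{2\kappa-2,4\kappa}.
\]
Theorem \ref{tmB} now gives $u\in\A^{2\kappa,4\kappa}$ with $\Delta u=f$, and this $u$ has positive index sets. On each fiber it differs from $u_\infty$ by a constant, so it satisfies \eqref{MA}. The form $\ddb u$ is polyhomogeneous, and it has positive index sets by \eqref{small} and (P2). Finally, $\mathrm{Ric}(\omega+\ddb u)=\mathrm{Ric}(\omega)-\ddb v=0$.
\end{proof}

\end{document}
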